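# An effective interaction for trapped 1D fermions with sixth-order cutoff convergence up to infinite repulsion

Claude

*Autonomous unpublished manuscript*

## Abstract

**We construct a Hermitian two-body interaction of rank two for the exact diagonalization of harmonically trapped spin-½ fermions with contact forces. For any fixed particle number, we prove that each energy level is reproduced with error $O(n_b^{-3})$ using $n_b$ trap orbitals, and $O((\ln n_b/n_b)^6)$ using rescaled orbitals. The bounds are uniform in the coupling, from any fixed attraction to infinite repulsion. The ground-state density converges as $n_b^{-5/2}$ without a transformation of the density operator. All parameters are one-dimensional integrals, so no few-body problem has to be solved to obtain them.**

## 1 Introduction

Exact diagonalization (ED) is a standard tool for few-fermion systems in one dimension. Its accuracy is limited by the cusp that a contact interaction creates in the wavefunction. With $n_b$ oscillator orbitals, the energy error decays only as $n_b^{-1/2}$ [2].

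Rammelmüller, Huber and Volosniev [1] reduce this error with an effective interaction built from the exact two-body spectrum, following Ref. [3]. They point out that the approximation is uncontrolled beyond two particles. Their tabulated three-body errors shrink by factors of 0.71–0.76 between $n_b=25$ and $35$, which is consistent with a rate $1/n_b$. Brauneis et al. [4] find faster convergence numerically by including center-of-mass excitations.

The best exponents we know of for this model come from the transcorrelated method, which is non-Hermitian and generates three-body terms. It gives $n_b^{-3/2}$ for two particles in the oscillator basis [5]. With plane waves it gives $n_b^{-3}$, according to a two-body estimate and few-body numerics [6,7]. Both rates are of third order in the inverse momentum cutoff.

This paper has two goals. The first is to reach sixth order while changing only the two-body coefficients of an ED code. The second is to prove this rate for every particle number, with a constant that stays bounded as $g\to\infty$.

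Several ingredients have precedents:

- Separable effective interactions for trapped gases were introduced in Ref. [8], which reports very fast convergence in 3D numerics at small cutoffs.
- One of our conditions is the analogue of norm conservation for pseudopotentials [9,10].
- Off-shell two-body terms are known to be interchangeable with three-body forces [11,12].
- Rescaled orbitals were proposed in Ref. [13].
- Our regularity argument uses Yang's scattering matrix [14] and is related to the integral-reflection operators of Refs. [15,16].

Our contributions are the explicit cancellation of the leading three-body error and the uniform $N$-body estimate.

Section 2 fixes the notation. Section 3 gives the interaction and the results, Section 4 derives the error bound, and Section 5 contains an outlook. Two technical points are treated in the appendices.

## 2 Exact diagonalization of the trapped Fermi gas

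### 2.1 Hamiltonian and notation

We consider $N=N_\uparrow+N_\downarrow$ fermions in oscillator units,

$$H=\tfrac12\left(-\Delta+|x|^2\right)+g\sum_{i\in\uparrow,\,j\in\downarrow}\delta(x_i-x_j),$$

with eigenvalues $E_1\le E_2\le\dots$. At $g=\infty$ the interaction is a Dirichlet condition.

Greek letters label $\uparrow\downarrow$ pairs. For $\alpha=(i,j)$ we set $r_\alpha=(x_i-x_j)/\sqrt2$, write $\Pi_\alpha$ for the plane $r_\alpha=0$, and write $\partial_\alpha$ for its normal derivative. Two different pairs either share a particle ($\alpha\sim\beta$) or are disjoint ($\alpha\perp\beta$). The normals of any three different pairs are linearly independent.

For a function $w$ of one variable, let $w_\alpha=w(r_\alpha)$ and $\langle w,\Phi\rangle_\alpha=\int w_\alpha\Phi\,dr_\alpha$. The latter is a function on $\Pi_\alpha$. We use $\hat w(k)=\int w\,e^{-ikr}dr$ and $c=\sqrt2\,g$.

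### 2.2 Truncated bases

We use oscillator orbitals $\phi_0,\phi_1,\dots$ of length $\xi$, where $(\ln n_b)/\sqrt{n_b}\le\xi\le1$. The model space $\mathcal M$ may be any finite span of Slater determinants that includes all those whose orbital indices sum to less than $n_b$. The plain cutoff and the energy cutoff of Ref. [1] both qualify.

We fix $0<\theta<1$ and define the resolution length

$$\ell=\frac{\xi}{\theta\sqrt{n_b}} .$$

## 3 Effective two-body interaction

### 3.1 Physical motivation

Removing relative momenta above $1/\ell$ produces two-body errors of orders $\ell$, $\ell^3$ and $\ell^5$. An even form factor of suitable shape, together with a running coupling, removes them.

A further error of order $\ell^5$ arises when three particles meet. We cancel it with an odd form factor supported at high momenta. An isolated pair hardly feels this term, because its odd wave is smooth. Near a triple collision, the term detects the cusp formed with the third particle.

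### 3.2 Construction of the interaction matrix

Let $s(k)$ be real, smooth and even. We require that it equals one near $k=0$, vanishes for $|k|\ge1$, and satisfies

$$\int_{\mathbb R}\frac{1-s^2}{k^4}\,dk=\int_{\mathbb R}\frac{1-s^2}{k^6}\,dk=0,\qquad \sigma:=\int_{\mathbb R}\frac{1-s^2}{k^2}\frac{dk}{2\pi}>0. \tag{1}$$

Let $s_1$ be real, smooth and odd, supported in $0<|k|<1$, with $\int s_1^2k^{-2}dk=2\pi$. Define

$$Z[w](k)=2w'(k/2)\frac{s(k)}{k^2}+w(k/2)\frac{d}{dk}\frac{s(k)}{k^2},\qquad \zeta=Z[s],\quad \zeta_1=Z[s_1],\quad \zeta_0=-\frac2{k^3},$$

$$\kappa=\frac{\int(\zeta^2-\zeta_0^2)\,dk}{\int\zeta_1^2\,dk},\qquad \tau=\int\frac{s'(k)^2}{k^4}\frac{dk}{2\pi}. \tag{2}$$

Note that $\zeta=\zeta_0$ near $k=0$. Appendix B gives explicit $s$ and $s_1$ with $\zeta_1\not\equiv0$. The numbers $\sigma,\kappa,\tau$ do not depend on $g$, $N$ or $n_b$.

Define real form factors by $\hat f(k)=s(\ell k)$ and $\hat h(k)=is_1(\ell k)$, and couplings by

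$$\frac1\lambda=\frac1c+\sigma\ell+\tau\ell^5,\qquad \mu=-\frac{\kappa c}{1+N\ell|\kappa c|}. \tag{3}$$

Limits are understood at $c=0$ and $c=\infty$. We replace each contact term by $\frac12(\lambda|f\rangle\langle f|+\mu|h\rangle\langle h|)$, acting on $r_\alpha$. In the notation of Ref. [1], the relative matrix elements become

$$v_{aa'}=\tfrac12\left(\lambda f_af_{a'}+\mu h_ah_{a'}\right),\qquad f_a=\int f\phi_a\,dr,\quad h_a=\int h\phi_a\,dr. \tag{4}$$

Let $E_m^{\rm eff}$ be the ordered eigenvalues of the resulting matrix on $\mathcal M$.

### 3.3 Energy spectrum

**Theorem.** *Fix $N_\uparrow$, $N_\downarrow$, $m$, $g_0\ge0$, $\theta$, $s$ and $s_1$. There are constants $C$ and $n_0$ such that, for $n_b\ge n_0$,*

$$\sup_{-g_0\le g\le\infty}\left|E_m^{\rm eff}-E_m\right|\le C\ell^6 .$$

*The error is thus $O(n_b^{-3})$ for $\xi=1$, and $O((\ln n_b/n_b)^6)$ for $\xi=(\ln n_b)/\sqrt{n_b}$.*

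*The bound persists if a potential $U(x)/2$ is added to both Hamiltonians, where $U$ is smooth, symmetric in all $N$ coordinates, and $\|U\|_{C^4}\le\ell$.*

No gap assumption is needed. In particular, the theorem covers the nearly degenerate spin multiplets at strong repulsion.

### 3.4 Density profiles

**Corollary.** *Suppose that $E_m$ is simple and separated from the other levels by at least $\Gamma>0$. For smooth symmetric $W(x)$ with $\|W\|_{C^4}\le1$, the exact and effective expectation values of $W$ differ by at most $C_\Gamma\ell^5$ for large $n_b$. For the ground state, with $\xi=1$ and the energy cutoff, the total density obeys*

$$\sup_a|\rho^{\rm eff}(a)-\rho(a)|\le C_\Gamma\,n_b^{-5/2}.$$

*Proof.* Take $U=tW$. By the gap assumption and the theorem, both eigenvalues are analytic and bounded in a complex disc of fixed radius. Their difference is $O(\ell^6)$ for real $|t|\le\ell$, and hence so is its Taylor polynomial of degree five. Markov's inequality bounds the derivative at $t=0$ by $C_\Gamma\ell^5$. The Hellmann–Feynman formula gives the first claim.

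With $\xi=1$ and the energy cutoff, the center of mass $\bar x$ separates exactly and is in its Gaussian ground state. Both densities are then expectation values of $\sqrt{N/\pi}\sum_i e^{-N(a-x_i+\bar x)^2}$. The $C^4$ norm of this function is bounded independently of $a$. ∎

## 4 Derivation of the error bound

We work with twice the Hamiltonian,

$$L=L_0+c\sum_\alpha\delta_\alpha,\qquad L_0=-\Delta+V,\qquad V=|x|^2+U.$$

By continuity we may assume that $c$ is finite and nonzero. Let $X$ be the real span of the lowest $K$ eigenfunctions of $L$, with $K$ fixed in Section 4.5. Below, $\psi\in X$ is normalized, $E$ lies in a fixed bounded interval, and

$$d=\|(L-E)\psi\|,\qquad \nu=\ell+\frac1{1+|c|}.$$

All implied constants are independent of $c$ and $n_b$. Equation (3) gives

$$|\lambda|+|\mu|\lesssim\nu^{-1},\qquad |\lambda-c|+|\mu+\kappa c|\lesssim c^2\ell. \tag{5}$$

We write $\omega(t)$ for any function that is $O((1+|t|/\ell)^{-j})$ for every $j$. Pointwise estimates of quantities built from $\psi$ carry an implicit factor that decays rapidly at large distances, so they can be integrated.

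### 4.1 The wavefunction near collisions

**Lemma 1.** *In each sector of fixed particle ordering, $\psi$ is $C^4$ up to the boundary. For every $b$, its derivatives of order at most four are bounded by $C_be^{-b|x|}$, uniformly in $g\ge-g_0$.*

The proof is in Appendix A. Since $(L-E)\psi\in X$, that function obeys the same bounds multiplied by $d$.

For a set $I$ of at most three disjoint pairs, let $\Pi_I=\bigcap_{\alpha\in I}\Pi_\alpha$ and $q_I=c^{|I|}\psi|_{\Pi_I}$. We extend $q_I$ to be independent of $r_\alpha$ for $\alpha\in I$. Square brackets will denote jumps.

The contact condition is $[\partial_\alpha\psi]=q_\alpha$, so $q_I$ is an iterated jump of a derivative of order $|I|$. It is therefore continuous and piecewise $C^{4-|I|}$, with uniform bounds. Since $\psi$ vanishes when equal spins meet,

$$|q_I|\lesssim|r_\beta|+\sum_{\alpha\in I}|r_\alpha|\qquad\text{if }\beta\sim\alpha\text{ for some }\alpha\in I. \tag{6}$$

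The gradient of $q_\alpha$ jumps by $q_{\alpha\gamma}$ in the normal direction across $\Pi_\gamma$ when $\gamma\perp\alpha$. It is continuous across the other coincidence planes in $\Pi_\alpha$, because $\psi$ vanishes there, and with it all jumps of $\nabla\psi$.

The sectorwise Laplacian of $\psi$ is continuous, so $[\partial_\alpha^2\psi]=0$. The function $p_\alpha=[\partial_\alpha^3\psi]$ is piecewise $C^1$ and can jump only at triple collisions.

Let $\nabla_\parallel$ and $\Delta_\parallel$ act along the plane in question. Define $t_\alpha=(-\Delta_\parallel+V-E)q_\alpha$, with the derivatives taken sectorwise. Taking the jump of $\partial_\alpha(L-E)\psi$ gives

$$t_\alpha=p_\alpha+(V-V|_{\Pi_\alpha})q_\alpha+O(d), \tag{7}$$

where the last term does not depend on $r_\alpha$.

For $\alpha\sim\beta$, let $z$ be coordinates on $\Pi_\alpha\cap\Pi_\beta$, and set

$$y=\frac{2r_\beta-r_\alpha}{\sqrt3},\qquad y'=\frac{2r_\alpha-r_\beta}{\sqrt3}.$$

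Both $(r_\alpha,y,z)$ and $(r_\beta,y',z)$ are Cartesian coordinates. Antisymmetry says that $q_\beta(y',z)=-q_\alpha(y',z)$. Define

$$A=A_{\alpha\beta}(z)=\partial_yq_\alpha|_{y=0},\qquad \psi_\beta=-\tfrac12A|r_\beta|y'.$$

**Lemma 2.** *(a) If $\alpha\perp\beta$, the gradient of $q_\alpha$ along $\Pi_{\alpha\beta}$ differs from its value at $r_\beta=0$ by $O(|r_\beta|)$.*

*(b) If $\alpha\sim\beta$, then $|\partial_yq_\alpha-A|+|\nabla_zq_\alpha|\lesssim|y|$. Unless a fourth particle lies within $C|y|$ of the triple,*

$$q_\alpha=Ay+By|y|+B'y^2+O(|y|^3), \tag{8}$$

*and this expansion may be differentiated twice in $y$. The coefficients are bounded, and*

$$B=\frac{\sqrt3}{8}\,cA,\qquad |A|\lesssim\frac1{1+|c|}. \tag{9}$$

*Proof.* Integrate along $r_\beta$ in (a), and along $y$ in (b). Second derivatives of $q_\alpha$ are bounded. By (6), the gradient jumps met on the way are $O(|r_\beta|)$ and $O(|y|)$, respectively. This proves the gradient estimates. Taylor's formula on each side of $y=0$ gives (8).

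At a generic triple point, consider the Hessian of $\psi$ in the two internal coordinates. Its only entry that jumps across $\Pi_\alpha$ is $[\partial_\alpha\partial_y\psi]=A$, and likewise for $\Pi_\beta$. Hence $\psi-\frac12A|r_\alpha|y-\psi_\beta$ has the same quadratic Taylor polynomial in all six sectors.

At $r_\alpha=0$ we have $\psi_\beta=\frac{\sqrt3}8Ay|y|$, so $q_\alpha=c\psi$ gives the formula for $B$. Lemma 1 bounds both $A$ and $B$, which proves (9). ∎

### 4.2 Trial states

Define $u^{(j)}$ by $\widehat{u^{(j)}}=(1-s(\ell k))/k^{2j}$, and let $u=u^{(1)}$. These functions are even, are of size $\ell^{2j-1}\omega(r)$, and have vanishing moments of all orders. They satisfy $u''=f-\delta$ and $(u^{(j+1)})''=-u^{(j)}$. Plancherel's formula and (1) give

$$\begin{gathered}
u(0)+\langle f,u\rangle=2u(0)-\|u'\|^2=\|u'\|^2+2\langle f,u\rangle=\sigma\ell,\\
u^{(2)}(0)+\langle f,u^{(2)}\rangle=2u^{(2)}(0)-\|u\|^2=0,\\
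2u^{(3)}(0)=\langle u,u^{(2)}\rangle,\qquad \int r^2u\,(u+|r|)\,dr=\tau\ell^5 .
\end{gathered} \tag{10}$$

For the last identity, write the integral as $\ell^5\int\{((s/k^2)')^2-4/k^6\}\,dk/2\pi$ and integrate the cross term by parts.

Since $\int u=0$, the function $\langle u,\Phi\rangle_\alpha$ is $O(\ell^3)$ for Lipschitz $\Phi$. If $\Phi$ only has bounded variation, the same bound holds in $L^1$.

Let $\bar p_\alpha=p_\alpha\min(1,\mathrm{dist}/\ell)$, where the distance is to the triple collisions in $\Pi_\alpha$. Then $\|p_\alpha-\bar p_\alpha\|\lesssim\ell^{1/2}$, $\|\nabla\bar p_\alpha\|\lesssim\ell^{-1/2}$ and $|\nabla\bar p_\alpha|\lesssim\ell^{-1}$. Set

$$\chi_I=q_I\prod_{\alpha\in I}u_\alpha,\qquad \eta=-\sum_\alpha u^{(2)}_\alpha\bar p_\alpha,$$

$$\Psi=\psi+\sum_{|I|=1,2}\chi_I+\eta,\qquad Q_\alpha=q_\alpha+\sum_{\beta\perp\alpha}u_\beta q_{\alpha\beta}.$$

The map $\psi\mapsto\Psi$ is linear and preserves antisymmetry, and $\|\Psi-\psi\|\lesssim\ell^{3/2}$. Differentiation gives

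$$(L_0-E)\chi_\alpha=(\delta_\alpha-f_\alpha)q_\alpha+u_\alpha t_\alpha-\sum_{\beta\perp\alpha}u_\alpha\delta_\beta q_{\alpha\beta}. \tag{11}$$

In $(L_0-E)\Psi$, these delta terms cancel against those produced by $\psi$ and by the $\chi_{\alpha\beta}$. The result is

$$(L_0-E)\Psi=(L-E)\psi-\sum_\alpha f_\alpha Q_\alpha+S, \tag{12}$$

$$S=\sum_\alpha u_\alpha(t_\alpha-\bar p_\alpha)+\sum_{I=\{\alpha,\beta\}}u_\alpha u_\beta(-\Delta_\parallel+V-E)q_I-\sum_\alpha u_\alpha^{(2)}(-\Delta_\parallel+V-E)\bar p_\alpha,$$

where $\Delta_\parallel$ now acts on distributions. We have

$$\|S\|_{H^{-1}}\lesssim\ell^3+\ell d. \tag{13}$$

Indeed, for $u_\alpha(p_\alpha-\bar p_\alpha)$ we use $u=-(u^{(2)})''$ and obtain $\ell^{5/2}\ell^{1/2}$. The rest of the first sum is bounded by (7). Moving one tangential derivative onto the test function bounds the other two sums by $\ell^3$ and $\ell^{7/2}\ell^{-1/2}$.

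**Averages along a normal line.** Each of $w=f-\delta,\ u,\ h$ is the fourth derivative of a rapidly decreasing function $v$. Integration by parts gives

$$\langle w,\psi\rangle_\alpha=\int v\,\partial_\alpha^4\psi\,dr_\alpha+\sum_{\rm crossings}\left(v''[\partial_\alpha\psi]-v'[\partial_\alpha^2\psi]+v[\partial_\alpha^3\psi]\right),$$

with a sectorwise derivative in the integral.

The line crosses $\Pi_\beta$, for $\beta\sim\alpha$, at $r_\alpha=-\sqrt3y$. The first two jumps there are $q_\beta/2$ and $\frac{\sqrt3}2\partial_{y'}q_\beta$. By Lemma 2, the three jumps agree with those of $\psi_\beta$ up to $O(y^2)$, $O(|y|)$ and $O(1)$. With $\Omega_\alpha=\sum_{\beta\sim\alpha}\omega(y)$, we obtain

$$\begin{aligned}
\langle f,\psi\rangle_\alpha&=\left(\tfrac1c+u(0)\right)q_\alpha-u^{(2)}(0)p_\alpha+\sum_{\beta\sim\alpha}\langle f-\delta,\psi_\beta\rangle_\alpha+O(\ell^4+\ell^3\Omega_\alpha),\\
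\langle u,\psi\rangle_\alpha&=-u^{(2)}(0)q_\alpha+u^{(3)}(0)p_\alpha+\sum_{\beta\sim\alpha}\langle u,\psi_\beta\rangle_\alpha+O(\ell^6+\ell^5\Omega_\alpha),\\
\langle h,\psi\rangle_\alpha&=\sum_{\beta\sim\alpha}\langle h,\psi_\beta\rangle_\alpha+O(\ell^4+\ell^3\Omega_\alpha).
\end{aligned} \tag{14}$$

For $\beta\perp\alpha$, three integrations by parts and (6) similarly give

$$\langle f,q_\beta\rangle_\alpha=\left(\tfrac1c+u(0)\right)q_{\alpha\beta}+O(\ell^2),\qquad \langle h,q_\beta\rangle_\alpha=O(\ell^2). \tag{15}$$

The first remainder is $O(\ell^3)$ in $L^1$, because its terms of size $\ell^2$ come from crossings other than $r_\alpha=0$ and are confined to layers of width $\ell$.

**Action of the interaction.** Set $e_\alpha=\langle f,\Psi\rangle_\alpha-Q_\alpha/\lambda$ and $o_\alpha=\langle h,\Psi\rangle_\alpha$. For $\beta\sim\alpha$, let $\chi^A_\beta=-Ay'u_\beta$ and

$$e_{\alpha\beta}=\langle f-\delta,\psi_\beta\rangle_\alpha+\langle f,\chi^A_\beta\rangle_\alpha,\qquad o_{\alpha\beta}=\langle h,\psi_\beta+\chi_\beta^A\rangle_\alpha .$$

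Then

$$e_\alpha-\sum_{\beta\sim\alpha}e_{\alpha\beta}\ \text{ and }\ o_\alpha-\sum_{\beta\sim\alpha}o_{\alpha\beta}\quad\text{are }O(\ell^4)\text{ in }L^1\text{ and }O(\nu\ell^2)\text{ in }L^\infty. \tag{16}$$

To see this, insert (14) and (15). By (3) and (10), the multiples of $q_\alpha$ and $u_\beta q_{\alpha\beta}$ cancel up to $O(\ell^5)$. The multiples of $p_\alpha$ and $\bar p_\alpha$ leave $O(\ell^3\Omega_\alpha)$.

All other remainders are $O(\ell^4)$, or $O(\ell^3)$ in a layer of width $\ell$, except those from $\chi_I$ with $|I|=2$ and $\alpha\notin I$. These are confined in two directions, so they are $O(\ell^4)$ in $L^1$. They are $O(\nu\ell^2)$ pointwise: use (6) if $\alpha$ overlaps $I$, and $q_I=q_{I\cup\{\alpha\}}/c+O(|r_\alpha|)$ together with $q_I=O(1)$ otherwise.

The main terms can be computed explicitly. Inserting the Fourier integral of a function $v(r_\beta)$, with $r_\beta=(r_\alpha+\sqrt3y)/2$, gives

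$$\langle w,y'v_\beta\rangle_\alpha=\frac{i}{\sqrt3}\int\frac{dk}{2\pi}\,e^{i\sqrt3ky/2}\left\{2\hat w'(-k/2)\hat v(k)-\hat w(-k/2)\hat v'(k)\right\}.$$

Away from $k=0$, the transforms of $-|r|/2$ and $-|r|/2-u$ are $1/k^2$ and $s(\ell k)/k^2$. Hence $e_{\alpha\beta}/A$, $o_{\alpha\beta}/A$ and $\frac{\sqrt3}8y|y|$ correspond to the braces $-\ell^3(\zeta-\zeta_0)$, $i\ell^3\zeta_1$ and $-\ell^3\zeta_0$, evaluated at $\ell k$.

In particular, $e_{\alpha\beta}$ and $o_{\alpha\beta}$ are $O(|A|\ell^2\omega(y))$ and have zero mean in $y$. With $T=\frac{\ell^5}{3\sqrt3\pi}\sum_\alpha\sum_{\beta\sim\alpha}\|A_{\alpha\beta}\|^2$, Plancherel's formula yields

$$\begin{aligned}
\sum_\alpha\sum_{\beta\sim\alpha}\langle By|y|,e_{\alpha\beta}\rangle&=cT\int\zeta_0(\zeta-\zeta_0)\,dk,\\
\sum_\alpha\left(\lambda\|e_\alpha\|^2+\mu\|o_\alpha\|^2\right)&=T\int\left\{\lambda(\zeta-\zeta_0)^2+\mu\zeta_1^2\right\}dk+O(\ell^6).
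\end{aligned} \tag{17}$$

Here we used (5), (9) and (16). Products belonging to two different triples are $O(\nu^{-1}\nu^2\ell^6)$.

### 4.3 Energy of the trial states

Let $\mathcal E_0$ be the quadratic form of $L_0-E$. The effective form and its energy norm are

$$\mathcal E(\Phi)=\mathcal E_0(\Phi)+\sum_\alpha\left(\lambda\|\langle f,\Phi\rangle_\alpha\|^2+\mu\|\langle h,\Phi\rangle_\alpha\|^2\right),$$

$$\|\Phi\|_*^2=\|\nabla\Phi\|^2+\|x\Phi\|^2+|\lambda|\sum_\alpha\|\langle f,\Phi\rangle_\alpha\|^2.$$

Suppose that $s_1$ vanishes on $|k|<k_0$. The Cauchy–Schwarz inequality in momentum space, with $\sum_\alpha k_\alpha^2\le N|k|^2/2$ and $|\mu|\le1/(N\ell)$, gives

$$|\mu|\sum_\alpha\|\langle h,\Phi\rangle_\alpha\|^2\le\tfrac12\|1_{|k|\ge k_0/\ell}\nabla\Phi\|^2 . \tag{18}$$

**Lemma 3.** *For every $\Phi$ in the form domain,*

$$|\mathcal E(\Psi,\Phi)-\langle(L-E)\psi,\Phi\rangle|\lesssim(\ell^3+\ell d)\|\Phi\|_*. \tag{19}$$

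*Moreover,*

$$\mathcal E(\Psi)=\langle\psi,(L-E)\psi\rangle+O(\ell^6+\ell^3d). \tag{20}$$

*Proof.* By (12), the difference in (19) is the pairing of $\Phi$ with $S+\sum_\alpha(\lambda f_\alpha e_\alpha+\mu h_\alpha o_\alpha)$. The terms $\lambda f_\alpha e_{\alpha\beta}$ and $\mu h_\alpha o_{\alpha\beta}$ are $y$-derivatives of functions with $L^2$ norm $O(\ell^3)$. The remainders in (16) have squared norm $O(\nu\ell^6)$. Together with (5), (13) and (18), this proves (19).

For (20), complete the square:

$$\mathcal E(\Psi)=\mathcal L(\Psi,Q)+\sum_\alpha\left(\lambda\|e_\alpha\|^2+\mu\|o_\alpha\|^2\right),$$

$$\mathcal L(\Phi,Q)=\mathcal E_0(\Phi)+\sum_\alpha\left(2\langle f_\alpha Q_\alpha,\Phi\rangle-\|Q_\alpha\|^2/\lambda\right).$$

We evaluate the quadratic form $\mathcal L$ in three steps. The sign $\simeq$ means equality up to $O(\ell^6+\ell^3d)$.

**Step 1: single-pair corrections.** Let $\chi=\sum_\alpha\chi_\alpha$. The equation for $\psi$ and the identity $\partial_\alpha^2\chi_\alpha=(f_\alpha-\delta_\alpha)q_\alpha$ give

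$$\mathcal L(\psi+\chi,q)\simeq\langle\psi,(L-E)\psi\rangle+\sum_\alpha\left\{\left(\tfrac1c-\tfrac1\lambda\right)\|q_\alpha\|^2+2\langle\partial_\alpha^2\chi_\alpha,\psi+\chi\rangle\right\}+\mathcal E_0(\chi).$$

Compute $\mathcal E_0(\chi_\alpha,\psi)$ once from the equation for $\psi$ and once from (11). The terms with $\beta\perp\alpha$ agree, so

$$\langle\partial_\alpha^2\chi_\alpha,\psi\rangle\simeq u(0)\|q_\alpha\|^2+\langle u_\alpha t_\alpha,\psi\rangle+\sum_{\beta\sim\alpha}\langle\chi_\alpha,\delta_\beta q_\beta\rangle .$$

Apart from this last sum, the terms diagonal in $\alpha$ add up, by (10) and (11), to

$$-\tau\ell^5\|q_\alpha\|^2+\langle u_\alpha t_\alpha,2\psi+\chi_\alpha\rangle-\frac{\|u\|^2}c\sum_{\beta\perp\alpha}\|q_{\alpha\beta}\|^2 .$$

Insert (7). By (6), the part of $\psi$ that is even in $r_\alpha$ equals $\psi|_{\Pi_\alpha}+q_\alpha|r_\alpha|/2+O(r_\alpha^2)$. The harmonic contribution $r_\alpha^2q_\alpha$ to $t_\alpha$ therefore cancels $-\tau\ell^5\|q_\alpha\|^2$ up to $O(\ell^6)$. The contribution of $U$ is smaller by a factor $\ell$, since $U-U|_{\Pi_\alpha}=\frac12r_\alpha^2\,\partial_\alpha^2U|_{\Pi_\alpha}+O(\ell r_\alpha^4)$. By (10) and (14), $p_\alpha$ contributes

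$$2u^{(3)}(0)\|p_\alpha\|^2+2\sum_{\beta\sim\alpha}\langle u_\alpha p_\alpha,\psi_\beta\rangle+O(\ell^6).$$

For $\alpha\perp\beta$, the normal derivatives in $2\mathcal E_0(\chi_\alpha,\chi_\beta)$ exactly cancel $2\langle\partial_\alpha^2\chi_\alpha,\chi_\beta\rangle+2\langle\partial_\beta^2\chi_\beta,\chi_\alpha\rangle$. The tangential derivatives give the integral of $\langle u,\nabla_\parallel q_\beta\rangle_\alpha\cdot\langle u,\nabla_\parallel q_\alpha\rangle_\beta$, which is $O(\ell^6)$ by Lemma 2(a). The potential term factorizes in the same way, because $V=V|_{\Pi_{\alpha\beta}}+O(r_\alpha^2+r_\beta^2)$.

For $\alpha\sim\beta$, all terms are localized near the triple collision. By Lemma 2(b), the potential term and the $z$-derivatives contribute $O(\ell^6)$.

To the same accuracy we may replace $q_\alpha$ and $q_\beta$ by their expansions (8), and $p_\alpha$ by $-2B\,\mathrm{sgn}\,y-2B'$. Near a fourth particle this replacement loses one power of $\ell$, but that power is recovered from the width of the exceptional layer.

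Products of two second-order coefficients are $O(\ell^6)$. The remaining terms without $B$ vanish, because $u$ has no moments and $\langle u,\psi_\beta\rangle_\alpha$ is odd in $y$. With $\chi^B_\alpha=By|y|u_\alpha$, each ordered pair $(\alpha,\beta)$ leaves twice

$$\langle\partial_\alpha^2\chi^B_\alpha+\delta_\alpha By|y|,\chi^A_\beta\rangle+\left\{\langle\chi^B_\alpha,\partial_\beta^2\chi^A_\beta\rangle+\langle\nabla\chi^B_\alpha,\nabla\chi^A_\beta\rangle\right\}+\left\{\langle\chi^B_\alpha,\Delta\psi_\beta\rangle-\langle\partial_y^2\chi^B_\alpha,\psi_\beta\rangle\right\}.$$

Here derivatives act on the two internal coordinates, and the $r_\alpha$ integral is done first. Integration by parts shows that the first brace vanishes and that the second equals $\langle(f_\alpha-\delta_\alpha)By|y|,\psi_\beta\rangle$. The expression is therefore $\langle By|y|,e_{\alpha\beta}\rangle$. By (17),

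$$\begin{aligned}
\mathcal L(\psi+\chi,q)\simeq{}&\langle\psi,(L-E)\psi\rangle+2cT\int\zeta_0(\zeta-\zeta_0)\,dk\\
&+2u^{(3)}(0)\sum_\alpha\|p_\alpha\|^2-\frac{2\|u\|^2}c\sum_{|I|=2}\|q_I\|^2 .
\end{aligned} \tag{21}$$

**Step 2: two disjoint pairs.** Let $\tilde\chi=\sum_{|I|=2}\chi_I$. By (11), adding $(\tilde\chi,Q-q)$ changes $\mathcal L$ by

$$\begin{aligned}
&2\Big\langle\tilde\chi,\,(L-E)\psi+\sum_\alpha u_\alpha t_\alpha-\sum_\alpha\sum_{\beta\perp\alpha}u_\alpha\delta_\beta q_{\alpha\beta}\Big\rangle\\
&\quad+2\sum_\alpha\sum_{\beta\perp\alpha}\left\langle u_\beta q_{\alpha\beta},\langle f,\psi+\chi\rangle_\alpha-q_\alpha/\lambda\right\rangle+\mathcal L(\tilde\chi,Q-q).
\end{aligned}$$

Using (15) and its $L^1$ remainder, the terms containing the same $q_I$ twice give

$$\|u\|^2\|q_I\|^2\left\{-4u(0)+4\left(\tfrac1c+u(0)\right)+2\left(\|u'\|^2+2\langle f,u\rangle-\tfrac1\lambda\right)\right\}\simeq\frac{2\|u\|^2}c\|q_I\|^2 .$$

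This cancels the last term of (21). We check that everything else is negligible.

- The term $\langle\tilde\chi,(L-E)\psi\rangle$ is $O(\ell^4d)$.
- For $\alpha\notin I$, the term $\langle\chi_I,u_\alpha t_\alpha\rangle$ is $O(\|u\|_1^3)=O(\ell^6)$. For $I=\{\alpha,\beta\}$ it reduces to $\|u\|^2\int u_\beta q_Ip_\alpha$, which is $O(\ell^6)$ by bounded variation.
- By (14), $\langle f,\psi+\chi_\alpha\rangle_\alpha-q_\alpha/\lambda=-u^{(2)}(0)p_\alpha+O(\ell^4+\ell^2\Omega_\alpha)$. Its pairing with $u_\beta q_{\alpha\beta}$ is $O(\ell^6)$, by bounded variation and (6).
- For $I\ne J$, the part of $\mathcal E_0(\chi_I,\chi_J)$ in which at most one $u$ is differentiated is $O(\ell^6)$ by direct power counting.

Each remaining integrand is $q_Iq_J$ times functions of the individual $r_\alpha$, $\alpha\in I\cup J$, with $|I\cup J|\ge3$. Direct power counting can then be improved.

If two of the pairs overlap, (6) applies to both amplitudes and gains $\ell^2$. Otherwise the $r_\alpha$ are orthogonal coordinates. A factor $u$ or $u'$ attached to $\alpha\in I\setminus J$ then allows us to subtract from $q_J$ its value at $r_\alpha=0$, which gains $\ell$. The same holds independently for $J\setminus I$. The complete list is:

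| Term | Direct bound | Gain used |
|---|---|---|
| $\langle\chi_I,u_\alpha\delta_\beta q_{\alpha\beta}\rangle$ and $\langle\chi_I,f_\alpha u_\beta q_{\alpha\beta}\rangle$, with $I\ne\{\alpha,\beta\}$ | $\ell^5$ | $\ell$ |
| the rest of $\mathcal E_0(\chi_I,\chi_J)$, with $I\ne J$ | $\ell^5$ | $\ell$ |
| $\langle f_\alpha u_\beta q_{\alpha\beta},\chi_\gamma\rangle$, with $\gamma\ne\alpha,\beta$ | $\ell^4$ | $\ell^2$ |
| $\langle u_\beta q_{\alpha\beta},u_\gamma q_{\alpha\gamma}\rangle/\lambda$, with $\gamma\ne\beta$ | $\ell^4$ | $\ell^2$ |

In the last row, $q_{\alpha\beta}/\lambda$ is uniformly Lipschitz because $q_{\alpha\beta}/c=q_\alpha|_{\Pi_\beta}$.

**Step 3: the correction $\eta$.** Adding $\eta$ changes $\mathcal L$ by

$$2\Big\langle\eta,(L_0-E)(\Psi-\eta)+\sum_\alpha f_\alpha Q_\alpha\Big\rangle+\mathcal E_0(\eta).$$

We have $|\eta|+\ell|\nabla\eta|\lesssim\ell^3\sum_\alpha\omega(r_\alpha)$. All terms involving two different pairs are thus $O(\ell^6)$, after one integration by parts in $\Delta_\parallel q_I$. The diagonal terms give $(-2+1)\langle u,u^{(2)}\rangle\sum_\alpha\|p_\alpha\|^2$, up to the allowed error. By (10), this cancels the third term of (21).

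Combining the three steps with (17), we find

$$\mathcal E(\Psi)\simeq\langle\psi,(L-E)\psi\rangle+T\int\left\{2c\,\zeta_0(\zeta-\zeta_0)+\lambda(\zeta-\zeta_0)^2+\mu\zeta_1^2\right\}dk. \tag{22}$$

By (5), the integral equals $c\int(\zeta^2-\zeta_0^2-\kappa\zeta_1^2)\,dk+O(c^2\ell)$. The first term vanishes by (2). Since $c^2T\lesssim\ell^5$ by (9), Eq. (20) follows. ∎

### 4.4 Projection onto the truncated basis

**Lemma 4.** *There is a linear map $\psi\mapsto\Psi_{\mathcal M}\in\mathcal M$ with $\|\Psi-\Psi_{\mathcal M}\|_*\lesssim\ell^3$.*

*Proof.* By linearity, let $\psi$ be an eigenfunction with eigenvalue $E$. Choose $\sqrt2<a<a_1<\sqrt2/\theta$, and let $1_>$ project onto $|k|>a/\ell$. Equations (12) and (13) give

$$\|\nabla1_>\Psi\|\lesssim\ell^3+\ell\sum_\alpha\|1_>f_\alpha Q_\alpha\|+\ell\|1_>(V-E)\Psi\|.$$

Since $\hat f$ is supported in $|k|\le1/\ell$, only momenta of $Q_\alpha$ above $a'/\ell$ contribute, where $a'=\sqrt{a^2-1}>1$. Write

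$$\Delta_\parallel Q_\alpha=\sum_{\beta\perp\alpha}f_\beta q_{\alpha\beta}+(\Delta_\parallel q_\alpha)_{\rm sectorwise}+\sum_{\beta\perp\alpha}u_\beta\Delta_\parallel q_{\alpha\beta}.$$

Above $a'/\ell$, the first term is $O(\ell^{1/2})$ in $L^2$, because $q_{\alpha\beta}\in H^1$ must supply a momentum of order $1/\ell$. The second is also $O(\ell^{1/2})$ there, being bounded and of bounded variation. The third is $O(\ell^{3/2})$ in $H^{-1}$. The high-momentum part of $Q_\alpha$ is therefore $O(\ell^{5/2})$ in $L^2$.

The same argument applies to $(V-E)\psi+\sum_\alpha u_\alpha(V|_{\Pi_\alpha}-E)q_\alpha$, which differs from $(V-E)\Psi$ by $O(\ell^3)$ in $L^2$. As $\|f\|\lesssim\ell^{-1/2}$, we conclude that $\|\nabla1_>\Psi\|\lesssim\ell^3$.

Let $\Theta$ be a smooth radial momentum cutoff, equal to one below $a/\ell$ and zero above $a_1/\ell$. For $\Phi=(1-\Theta)\Psi$ we have $\|\Phi\|\lesssim\ell^4$ and $\|x\Phi\|\le\|\Phi\|^{3/4}\||x|^4\Phi\|^{1/4}\lesssim\ell^3$. Since $|\lambda|\|f\|^2\lesssim\ell^{-2}$, it follows that $\|\Phi\|_*\lesssim\ell^3$.

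Choose $\epsilon>0$ with $\epsilon^2+a_1^2\theta^2<2$. Because $\xi\sqrt{n_b}\ge\ln n_b$, Lemma 1 shows that cutting off $\Theta\Psi$ smoothly at $|x|=\epsilon\xi\sqrt{n_b}$ costs less than any power of $1/n_b$.

In the variables $x/(\xi\sqrt{n_b})$ and $\xi k/\sqrt{n_b}$, the semiclassical parameter is $1/n_b$. The two cutoffs localize to a fixed compact set on which the classical oscillator energy is below one. We use a standard consequence of the semiclassical functional calculus [17]: if a smooth compactly supported function $F$ equals one near the energies of that set, then $1-F(\text{oscillator})$ times the cutoffs is $O(n_b^{-\infty})$ in every weighted Sobolev norm.

We may therefore take $\Psi_{\mathcal M}$ to be the projection of $\Theta\Psi$ onto states with fewer than $n_b$ quanta. ∎

### 4.5 Proof of the theorem

Let $E$ be the $m$-th eigenvalue of $L$. Choose $K$ such that $E_{K+1}(-g_0)\ge E_m(\infty)+1$ for $U=0$. We first exclude spurious states by showing that, for small $\ell$,

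$$\mathcal E(\Phi)\gtrsim\|\Phi\|_*^2\qquad\text{for all }\Phi\perp X. \tag{23}$$

The trace inequality gives $\|\langle f,\Phi\rangle_\alpha\|^2\lesssim\|\Phi\|\|\nabla\Phi\|$. With (18), it implies $\mathcal E(\Phi)\ge\|\Phi\|_*^2/C-C\|\Phi\|^2$. It thus suffices to prove $\mathcal E(\Phi)\ge\|\Phi\|^2$ on $X^\perp$.

Suppose this fails for normalized $\Phi$ along a sequence $\ell\to0$. Passing to a subsequence, we may assume that $c\to c_*\in[-\sqrt2g_0,\infty]$, so that $\lambda\to c_*$. We may also assume that $\Phi$ converges to some $\Phi_*$, weakly in the oscillator form domain and strongly in $L^2$.

The averages $\langle f,\Phi\rangle_\alpha$ differ from the traces of $\Phi$ by $O(\ell^{1/2})$, so they converge to the traces of $\Phi_*$. These traces vanish if $c_*=\infty$. By (18), the odd term is dominated by kinetic energy at momenta that tend to infinity. Lower semicontinuity gives $\langle\Phi_*,(L-E)\Phi_*\rangle\le1$ for the limiting operator.

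The resolvent of $L$ is norm-continuous in $c$, including at infinity, by monotone convergence and compactness. Hence $\Phi_*$ is orthogonal to a set of $K$ lowest eigenfunctions of the limiting operator. The same expectation value is then at least $2$. This contradiction proves (23).

*Upper bound.* On the span of the first $m$ eigenfunctions, $\langle\psi,(L-E)\psi\rangle\le-d^2/C$. Lemmas 3 and 4 give

$$\mathcal E(\Psi_{\mathcal M})\le-d^2/C+C(\ell^6+\ell^3d)\le C'\ell^6 .$$

The vectors $\Psi_{\mathcal M}=\psi+O(\ell^{3/2})$ span an $m$-dimensional subspace of $\mathcal M$. The min–max principle gives $E_m^{\rm eff}\le E_m+O(\ell^6)$.

*Lower bound.* On the span of eigenfunctions $m,\dots,K$, we have $\langle\psi,(L-E)\psi\rangle\ge d^2/C$. For $\Phi\perp X$, Lemma 3 and (23) give

$$\mathcal E(\Psi+\Phi)\ge d^2/C-C(\ell^6+\ell^3d)-C(\ell^3+\ell d)^2\ge-C'\ell^6 .$$

Projecting onto $X$ shows that $\|\Psi+\Phi\|\ge\frac12$, and that these vectors span a subspace of codimension $m-1$. This subspace meets every $m$-dimensional subspace of $\mathcal M$ nontrivially. Hence $E_m^{\rm eff}\ge E_m-O(\ell^6)$. ∎

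## 5 Discussion & Outlook

The interaction (4) makes the effective-interaction approach controlled for every fixed particle number. Its error is of sixth order in the inverse momentum cutoff, compared with third order for the transcorrelated method. The Hamiltonian remains real, symmetric and two-body.

For $\xi=1$, only the matrix $v_{aa'}$ in the code of Ref. [1] changes. Rescaled orbitals also require a non-diagonal one-body matrix, which that code accepts. Because the bound is uniform, spin splittings of order $1/g$ are resolved whenever $g\ll\ell^{-6}$.

The results are asymptotic. We have not estimated how the constants grow with $N$, and we report no numerical benchmarks. The cutoff at which this scheme overtakes those of Refs. [1,4] therefore remains to be determined. The freedom left in $s$ and $s_1$ could be used to reduce the prefactor. Unequal masses and higher dimensions need a different argument, because Lemma 1 relies on the Yang–Baxter equation.

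## Appendix A: Regularity of the wavefunction

Here we prove Lemma 1. It suffices to treat an eigenfunction, $L\psi=E\psi$. We use standard local elliptic estimates [18].

**Preliminary bounds.** Let $\Sigma=\frac12\sum_{(i,j)}|x_i-x_j|$, summed over $\uparrow\downarrow$ pairs. The equation for $e^{-g\Sigma}\psi$ has locally bounded coefficients. Hence, for each finite $g$ and $p$, $\psi$ is locally $W^{2,p}$ up to the boundary of each sector. This justifies Green's formula below.

The form bound $L\ge-\frac12\Delta+|x|^2-C$ is uniform in $g\ge-g_0$. Agmon's estimate therefore bounds $\|e^{b|x|}\psi\|$ uniformly, for each $b$. By Kato's inequality, $e^{g_0\Sigma}|\psi|$ is a subsolution of an elliptic equation with uniformly bounded coefficients. The local maximum estimate gives $|\psi|\le C_be^{-b|x|}$.

**Wall conditions.** On the sector $\mathcal C=\{x_1>\dots>x_N\}$, define the vector $F_0(x)=(\psi(wx))_{w\in S_N}$. Let $\pi_j$ be the transposition $(j,j+1)$, let $(P_jF)_w=F_{w\pi_j}$, and let $D_j=\partial_j-\partial_{j+1}$. On the wall $x_j=x_{j+1}$,

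$$(1-P_j)F_0=0,\qquad(1+P_j)D_jF_0=2gF_0. \tag{A1}$$

For equal spins these conditions hold because $\psi$ vanishes and has no cusp.

**Extension by images.** Let $\hat\pi_j$ reflect the argument of a function. Define

$$R_j=\hat\pi_j\frac{D_jP_j-g}{D_j+g}=\hat\pi_j\left(P_j-g(1+P_j)\int_0^\infty e^{-gt}e^{-tD_j}\,dt\right).$$

The matrices $Y_j(a)=aP_j-g$ obey the Yang–Baxter identity [14]

$$Y_j(a)Y_{j+1}(a+b)Y_j(b)=Y_{j+1}(b)Y_j(a+b)Y_{j+1}(a).$$

The $R_j$ therefore satisfy the braid relations. For a reduced word $w=\pi_{j_1}\cdots\pi_{j_n}$, the product $R_w=R_{j_1}\cdots R_{j_n}$ depends only on $w$. Extend $F$ by zero outside $\mathcal C$ and set $\mathcal JF=\sum_wR_wF$.

The operator $R_w$ is a convolution followed by the permutation $w$. It moves $y\in\overline{\mathcal C}$ to points $x=w(y+z)$. Here $z$ is a nonnegative combination of those positive roots $\mathbf e_i-\mathbf e_j$, $i<j$, that $w$ makes negative.

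Since $y\cdot z\ge0$, we have $|y|,|z|\le|x|$. All convolutions are thus well defined on distributions supported in $\overline{\mathcal C}$, and every shift parameter obeys $t\le C|x|$. As $\int_0^{t}|g|e^{-gt'}dt'\le e^{g_0t}$,

$$|\mathcal JF(x)|\le Ce^{C|x|}\sup|F| \tag{A2}$$

uniformly in $g\ge-g_0$.

If $x\in\mathcal C$, then $|z|^2\le z\cdot(y+z)=wz\cdot x\le0$. This forces $z=0$ and $w=1$. Hence $\mathcal JF=F$ on $\mathcal C$.

**Commutation with the Laplacian.** Suppose that $F$ obeys (A1). Wall $j$ contributes the distribution $G_j=\delta(r)\partial_rF+\delta'(r)F|_{r=0}$ to $\Delta(1_{\mathcal C}F)$, where $r$ is the inward normal coordinate.

- On the subspace $P_j=-1$, the distribution $G_j$ is even in $r$, and $R_j=-\hat\pi_j$.
- On the subspace $P_j=1$, we have $G_j=(D_j+g)(\delta F)/\sqrt2$, so $R_jG_j=\hat\pi_j(D_j-g)(\delta F)/\sqrt2$.

In both cases $R_jG_j=-G_j$. Pairing $w$ with $w\pi_j$ cancels all wall terms, so $\Delta\mathcal JF=\mathcal J\Delta F$.

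**Derivative bounds.** Since $V$ is symmetric, $F_1=\Delta F_0=(V-E)F_0$ also obeys (A1). Therefore

$$\Delta\mathcal JF_0=\mathcal JF_1,\qquad\Delta\mathcal JF_1=\mathcal JF_2,\qquad F_2=\{(V-E)^2+\Delta V\}F_0+2\nabla V\cdot\nabla F_0.$$

The first equation and (A2) bound the $C^{1,1/2}$ norm of $\mathcal JF_0$ on unit balls by $Ce^{C|x|}$. Interpolation inside $\mathcal C$ with the decay of $F_0$ shows that $\nabla F_0$ decays faster than any exponential.

It follows that $F_2$ is bounded. The two equations now give $C^{3,1/2}$ bounds, and interpolation gives decay of all derivatives through order three.

For the fourth derivatives, we show that $\mathcal JF_2$ is Lipschitz. On wall $j$ the vector $\nabla V$ is tangential. Hence (A1) and its tangential derivative show that $P_jF_2=F_2$ there, and that $gF_2$ is uniformly bounded there.

Differentiating $\mathcal JF_2$ produces bulk terms, bounded as in (A2), and wall terms. After pairing $w$ with the longer element $w\pi_j$, the wall terms are bounded multiples of

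$$R_w(1-R_j)(\delta F_2)=2R_w\hat\pi_j(D_j+g)^{-1}(\delta\,gF_2).$$

The kernel $(D_j+g)^{-1}\delta$ equals $2^{-1/2}e^{-gr/\sqrt2}\,1_{r>0}$. By the support argument above, these terms are functions bounded by $Ce^{C|x|}$. Schauder estimates give $C^{4,1/2}$ bounds for $\mathcal JF_0$, and a final interpolation proves Lemma 1. ∎

## Appendix B: Explicit form factors

Choose a smooth even function $0\le s_0\le1$ that equals one for $|k|\le\frac34$ and zero for $|k|\ge1$. Choose a nonzero smooth even bump $b\ge0$ supported in $\frac12<|k|<\frac34$. Put

$$m_j=\frac{\int(1-s_0^2)k^{-j}\,dk}{\int b\,k^{-j}\,dk}.$$

The support of $1-s_0^2$ lies at larger $|k|$ than that of $b$, so $m_2>m_4>m_6>0$. For a small fixed $\epsilon>0$, define

$$s(k)^2=s_0(k)^2+(m_4+m_*\epsilon^{-3})\,b(k)-m_*\,b(k/\epsilon),\qquad m_*=\frac{m_4-m_6}{\epsilon^{-5}-\epsilon^{-3}}.$$

The right side is positive on $|k|\le\frac34$ and equals $s_0^2$ outside the two bumps. Its nonnegative square root is therefore smooth. Moreover,

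$$\frac{\int(1-s^2)k^{-j}\,dk}{\int b\,k^{-j}\,dk}=m_j-m_4+m_*(\epsilon^{1-j}-\epsilon^{-3}).$$

This vanishes for $j=4,6$ and equals $m_2-m_4+O(\epsilon^2)>0$ for $j=2$, which proves (1).

Finally, take $s_1(k)\propto\mathrm{sgn}(k)\,b(2k)$. We have

$$s_1(k/2)^3\,\zeta_1(k)=\frac{d}{dk}\left\{s_1(k/2)^4\,\frac{s(k)}{k^2}\right\}.$$

The function in braces is not constant, so $\zeta_1\not\equiv0$.
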